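\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\bn}{\mathbb B^n}
\newcommand{\U}{\mathcal U}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\Z}{\mathcal Z_0}
\newcommand{\m}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\cbe}{c_{\rm BE}}
\newcommand{\dv}{\,{\rm d}v}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[The Poincar\'e--Sobolev stability constant]{The optimal order of the stability constant for the Poincar\'e--Sobolev inequality on the hyperbolic space}
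\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the Poincar\'e--Sobolev inequality on $\bn$ with exponent $p+1$ and spectral parameter $\lambda\le\frac{(n-1)^2}{4}$. We prove Bianchi--Egnell stability whenever extremals exist, including the endpoint value of $\lambda$ and the dimension $n=2$. For $n\ge3$ we determine the best stability constant up to absolute factors: it is comparable to $p-1$ times an isoperimetric excess, read off from the ground state at one radius. In each dimension $n\geq 3$ it is therefore comparable, uniformly in $p$ and $\lambda$, to
\[
(p-1)\Big(\frac{n+2}{n-2}-p+1-\frac{S_{n,2^\star-1,\lambda}}{S(\R^n)}\Big).
\]
At the endpoint and for $n\ge4$ it is comparable to $p-1$ with absolute constants, hence to $1/n$ for the critical exponent.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

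Bianchi and Egnell \cite{BE} proved that the deficit in the sharp Sobolev inequality on $\R^n$ dominates the squared distance to the Aubin--Talenti bubbles. Their compactness argument gives no information on the constant. Dolbeault, Esteban, Figalli, Frank and Loss \cite{DEFFL} showed that the best constant has order $1/n$, and K\"onig \cite{Ko} showed that it is attained. In this article we find the order of the corresponding constant on the hyperbolic space $\bn$, where it depends on three parameters and the extremals are in general not explicit.

\medskip\noindent
{\bf The Poincar\'e--Sobolev inequality.} Let $n\ge2$, $\lambda\le\lambda_1:=\frac{(n-1)^2}4$ and $1<p\le2^\star-1$, where $2^\star=\frac{2n}{n-2}$; for $n=2$ every finite $p>1$ is allowed. There is a best constant $S_{n,p,\lambda}>0$ such that
\begin{equation}\label{PS}
S_{n,p,\lambda}\|u\|_{L^{p+1}(\bn)}^2\le\|u\|_\lambda^2:=\int_{\bn}\big(|\nabla u|^2-\lambda u^2\big)\dv
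\end{equation}
on the completion $\HH$ of $C_c^\infty(\bn)$ under $\|\cdot\|_\lambda$, see \cite{MS}. This space is $H^1(\bn)$ if $\lambda<\lambda_1$ and is strictly larger if $\lambda=\lambda_1$. We assume
\[
\textbf{(H)}\qquad n\ge2,\quad\lambda\le\lambda_1,\quad\text{and}\quad
\begin{cases}\text{either } 1<p<2^\star-1,\\ \text{or } p=2^\star-1,\ n\ge4,\ \lambda>\frac{n(n-2)}4.\end{cases}
\]

\begin{theoremA}[Mancini--Sandeep \cite{MS}]
The equation $-\Delta u-\lambda u=u^p$ has a positive solution in $\HH$ if and only if {\bf(H)} holds. In that case it has a smooth positive radial solution $\U\in\HH$ with $\U'(r)<0$ for $r>0$.
\end{theoremA}

Let $\U_z$ be the translate of $\U$ centred at $z$, and let $\Z=\{c\,\U_z:c\in\R,\ z\in\bn\}$. With distances measured in $\|\cdot\|_\lambda$, put
\[
\delta(u)^2=\|u\|_\lambda^2-S_{n,p,\lambda}\|u\|_{L^{p+1}}^2,\qquad
\cbe=\cbe(n,p,\lambda)=\inf_{u\in\HH\setminus\Z}\frac{\delta(u)^2}{\dist(u,\Z)^2}.
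\]
Bhakta, Ganguly, Karmakar and Mazumdar \cite{BGKM} proved by compactness that $\cbe>0$ when {\bf(H)} holds, $n\ge3$ and $\lambda<\lambda_1$. The closest later work is that of Li, Shen and Wang \cite{LSW}, who treat $p=2^\star-1$, $n\ge4$ and $\lambda<\lambda_1$. They show that $\cbe$ is attained, and they bound it from above by $1-S_{n,p,\lambda}/S(\R^n)$, by $2-2^{2/2^\star}$ and by the spectral gap $c_{\rm loc}$ of the linearized problem. They also give a lower bound in terms of $c_{\rm loc}$, which for $n\ge6$ is at most $e\,c_{\rm loc}^{n/2}$. These bounds do not identify the order of $\cbe$. The different question of stability near several bubbles is studied in \cite{BGKM2,WYY}.

Let $B_R$ be the geodesic ball about the origin which carries half of $\int\U^{p+1}\dv$. We define the \emph{excess} of $\U$ by
\begin{equation}\label{excess}
\vt=\min\bigg\{1,\ \sqrt{\frac2{p+1}}\ \frac{|\partial B_R|\,\U(R)^{\frac{p+3}2}}{\int_{\bn}\U^{p+1}\dv}\int_0^1\Big(1-t^{\frac{p-1}{p+1}}\Big)^{-\frac12}{\rm d}t-1\bigg\}.
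\end{equation}

\begin{theorem}\label{main}
Assume {\bf(H)}. Then $\vt>0$ and
\[
c\,(p-1)\,\vt\le\cbe(n,p,\lambda)\le C\,(p-1)\,\vt .
\]
The constants $c,C>0$ are absolute if $p\le5$, in particular whenever $n\ge3$. If $n=2$ and $p>5$, they depend only on $p$.
\end{theorem}

Our second result evaluates this expression. Set
\[
\kappa=1-\frac{n(p-1)}{2(p+1)},\qquad\sigma=1-\frac{S_{n,2^\star-1,\lambda}}{S(\R^n)}\in[0,1)\quad(n\ge3).
\]
For fixed $n\ge3$, the number $\kappa$ is comparable to $2^\star-1-p$. It is known that $\sigma>0$ exactly when $n\ge4$ and $\lambda>\frac{n(n-2)}4$, see \cite{MS,BFL}. Thus $\kappa+\sigma$ vanishes exactly when {\bf(H)} fails.

\begin{theorem}\label{explicit}
Assume {\bf(H)}. There are absolute constants $c,C>0$ and dimensional constants $c_n,C_n>0$ for which the following hold.
\begin{itemize}
\item[(i)] If $n\ge3$, then $c_n(p-1)(\kappa+\sigma)\le\cbe\le C_n(p-1)(\kappa+\sigma)$.
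\item[(ii)] If $n\ge3$ and $p<2^\star-1$, then $c\,(p-1)\kappa\le\inf_{\lambda\le\lambda_1}\cbe\le18\,(p-1)\kappa$.
\item[(iii)] If $n\ge4$ and $\lambda_1-\frac18\le\lambda\le\lambda_1$, then $c\,(p-1)\le\cbe\le C(p-1)$.
\item[(iv)] If $n=2$ and $p\le5$, then $c\,(p-1)\le\cbe\le C(p-1)$.
\end{itemize}
\end{theorem}

Some comments are in order.
\begin{itemize}
\item In the critical case, (i) shows that the upper bound $\sigma$ of \cite{LSW} has the correct order, uniformly in $\lambda$. In dimension three it gives $\cbe\asymp(p-1)(5-p)$ for all $\lambda\le1$.
\item For $p=2^\star-1$ and $\lambda=\lambda_1$, inequality \eqref{PS} is the Hardy--Sobolev--Maz'ya inequality on a half-space with the optimal Hardy constant. By (iii), its stability constant has order $1/n$ for $n\ge4$. This is the counterpart of the theorem of \cite{DEFFL}.
\item We use neither the uniqueness theorem of \cite{MS} nor the non-degeneracy theorem of \cite{GS}. Theorem \ref{main} itself shows that $\Z$ is the set of all extremals, also for $n=2$.
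\item We do not compute $\cbe$ exactly or study its attainment, and we do not determine its order as $p\to\infty$ when $n=2$.
\end{itemize}

The estimate of Ciraolo--Figalli--Maggi type \cite{CFM} obtained in \cite{BGKM} also extends to the whole range, with no sign condition.

\begin{corollary}\label{EL}
Assume {\bf(H)}. There are $\epsilon_0,C>0$, depending on $n,p,\lambda$, such that every $u\in\HH$ with $\big|\|u\|_\lambda^2-\|\U\|_\lambda^2\big|\le\epsilon_0$ satisfies
\[
\inf_{\pm,\,z}\|u\pm\U_z\|_\lambda\le C\,\|\Delta u+\lambda u+|u|^{p-1}u\|_{\HH'} .
\]
\end{corollary}

\subsection{Main difficulties and strategy of the proof}
The radial spectral gap is small when $\kappa+\sigma$ is small. A Taylor expansion at $\U$ is then effective only in a shrinking neighbourhood, and it loses powers of the gap. We avoid expanding in the radial direction.

The uniqueness proofs of \cite{KL,MS,SW} rest on the positivity of a Pohozaev function. We observe that, with the mass of $\U^{p+1}$ as the variable, this positivity makes an isoperimetric profile a supersolution of the equation for the profile of the round sphere of dimension $\frac{2(p+1)}{p-1}$. A comparison in the spirit of L\'evy--Gromov and B\'erard--Besson--Gallot \cite{BBG} then gives a \emph{global} radial stability inequality with constant $(p-1)\vt$. In the non-radial directions we find a spectral gap of order $p-1$, and we expand around the spherical mean of the function rather than around $\U$.

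Splitting a perturbation by its size, passing from local to global stability along a rearrangement path, and treating the two signs separately are ideas of \cite{DEFFL}. Paths made of polarizations are used for this purpose by Zhou and Zou \cite{ZZ}.

Section \ref{s2} contains preliminaries, and Section \ref{s3} the radial inequality and the spectral gap. The two halves of Theorem \ref{main} are proved in Sections \ref{s4} and \ref{s5}, Theorem \ref{explicit} in Section \ref{s6}, and Corollary \ref{EL} in Section \ref{s7}.

\section{Notation and preliminaries}\label{s2}

From now on {\bf(H)} holds. Unless stated otherwise, $c$, $C$ and the constants in $\asymp$ are as in Theorem \ref{main}. We write
\[
q=p+1,\quad\eps=p-1,\quad\gamma=1+\tfrac2q,\quad\alpha_0=\tfrac{n-2}2,\quad a=\lambda-\tfrac{n(n-2)}4,\quad\nu=\tfrac{n-1}2+\sqrt{\lambda_1-\lambda},
\]
so that $\kappa=\frac nq-\alpha_0$. In geodesic polar coordinates $(r,\theta)$ we put
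\[
s=\sinh r,\quad X=\cosh r,\quad y=-\U'/\U,\quad P=\U^{\eps},\quad\m=\int_0^\infty\U^qs^{n-1}{\rm d}r .
\]

\subsection{The ground state}
The equation for $\U$ reads
\begin{equation}\label{ric}
y'=y^2-(n-1)y\coth r+\lambda+P,\qquad P'=-\eps yP .
\end{equation}
Near the origin $y=y_0r+O(r^3)$, where $ny_0=\lambda+P(0)$. We have $ny_0\ge\lambda_1$. This is clear if $\lambda=\lambda_1$, and otherwise it follows from $(\lambda_1-\lambda)\int\U^2\le\int P\,\U^2$.

Let $\varphi_0$ be the radial solution of $-\Delta\varphi_0=\lambda_1\varphi_0$ with $\varphi_0(0)=1$; it is comparable to $(1+r)e^{-(n-1)r/2}$. From $\|u\|_\lambda^2\ge\int\varphi_0^2|\nabla(u/\varphi_0)|^2$ and Cauchy--Schwarz, radial elements of $\HH$ are $O(r^{1/2}e^{-(n-1)r/2})$ at infinity. So the equation for $\U$ is an exponentially small perturbation of one with constant coefficients, and the slower of its two modes is excluded. Consequently, as $r\to\infty$,
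\begin{equation}\label{decay}
e^{\nu r}\U\text{ has a positive limit, and }y-\nu,\ y'\text{ decay exponentially.}
\end{equation}

\subsection{Ground state representation}
Let $\mu$ be the probability measure proportional to $\U^q\dv$. The norms $\|\cdot\|_k$, the mean $\bar f$ and the variance refer to $\mu$. Set
\[
\E(f)=\frac{\int\U^2|\nabla f|^2\dv}{\int\U^q\dv},\qquad\|f\|^2=\E(f)+\|f\|_2^2,\qquad\D(f)=\|f\|^2-\|f\|_q^2 .
\]
Integration by parts gives $\|\U f\|_\lambda=\|\U\|_\lambda\|f\|$. Since $\U^2s^{n-1}$ is bounded, truncation and cut-offs at scale $r\to\infty$ show that $\U^{-1}\HH=\mathcal F:=\{f\in H^1_{\rm loc}:\|f\|<\infty\}$. Also
\begin{equation}\label{dist}
\dist(u,\Z)^2=\|u\|_\lambda^2-M(u)^2,\qquad M(u)=\|\U\|_\lambda^{-1}\sup_z\Big|\int u\,\U_z^p\dv\Big| .
\end{equation}
The functional $M$ is continuous on $L^q(\bn)$. The integral tends to $0$ as $z\to\infty$, so a positive supremum is attained. If it is attained at $z=0$ and $u=\U f$, differentiation in $z$ gives $\int fy\theta_i\,{\rm d}\mu=0$ for $1\le i\le n$. By the Hardy--Littlewood inequality it is attained at $z=0$ if $u\geq0$ is radial and non-increasing. In that case
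\begin{equation}\label{distrad}
\dist(\U f,\Z)=\|\U\|_\lambda\|f-\bar f\|.
\end{equation}

\subsection{Polarization}
\begin{lemma}\label{path}
Let $u\ge0$ be Lipschitz with compact support, and let $u^*$ be its symmetric decreasing rearrangement. Then $\|u^*\|_\lambda\le\|u\|_\lambda$. Moreover, $u$ can be joined to every $L^q$-neighbourhood of $u^*$ by an $L^q$-continuous path in $\HH$ along which $\|\cdot\|_\lambda$ and $\|\cdot\|_{L^q}$ are constant.
\end{lemma}
\begin{proof}
We recall the classical argument, see \cite{Ba}. For a hyperbolic half-space $H$ with $0$ in its interior, the polarization $u^H$ is the maximum of $u$ and its reflection on $H$, and their minimum outside $H$. Polarization preserves the distribution function and the Dirichlet integral. It increases neither the Lipschitz constant nor the smallest ball about $0$ containing the support. So the uniform closure of the set of finite iterates is compact and stable under polarization.

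Let $w$ maximize $\int w\,\U^p$ on this closure. The integral increases strictly under polarization unless $w^H=w$. Hence $w^H=w$ for all $H$, that is, $w=u^*$. Lower semicontinuity gives the first claim. For the second, push $\partial H$ to infinity along its normal geodesic through $0$. This joins $u^H$ continuously to $u$, and we concatenate finitely many such paths.
\end{proof}

\section{Pohozaev functions, the radial inequality and the spectral gap}\label{s3}

\subsection{The profile of the ground state}
Following \cite{KL,MS}, put
\[
\alpha=\frac{2(n-1)}{q+2},\qquad\beta=\alpha\eps,\qquad v=s^\alpha\U,\qquad{\rm d}t=s^{-\beta/2}{\rm d}r .
\]
Then $\alpha=\frac{n-1}2-\frac\beta4$, $\ n-1-\alpha=\frac{\alpha q}2$ and $2-\beta=\frac{4q\kappa}{q+2}$. The equation becomes
\[
v_{tt}+Gv+v^p=0,\qquad G=As^\beta+Bs^{\beta-2},\quad A=\lambda-\alpha(n-1-\alpha),\quad B=\alpha(\alpha+2-n).
\]
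Note that $B<0$ if $n\ge3$ and $B>0$ if $n=2$. The function $E=\frac12v_t^2+\frac12Gv^2+\frac1qv^q$ satisfies
\[
E_r=\tfrac12G_rv^2,\qquad G_r=\big(\beta As^\beta-(2-\beta)Bs^{\beta-2}\big)\coth r .
\]

\begin{lemma}\label{Epos}
$E>0$ on $(0,\infty)$, and $E(0+)=0$ if $n\ge3$.
\end{lemma}
\begin{proof}
We have $E=O(r^{\alpha q-2})$ at $0$, and $\alpha q>n-1$. At infinity $E=O(e^{(\alpha q-2\nu)r})$, which tends to $0$ if $A<0$, because $A<0$ means $2\nu>\alpha q$.

Let $n\ge3$. In the critical case $A=a>0$, and in the subcritical case $\beta<2$. So if $A\ge0$, then $E$ increases strictly from $0$. If $A<0$, then $E$ first increases from $0$ and then decreases to $0$.

Let $n=2$. If $A\ge0$, then $G>0$. If $A<0$, then $E$ decreases strictly to $0$.
\end{proof}

We take $x=\mu(B_r)\in(0,1)$ as the variable, so that ${\rm d}x=v^q{\rm d}t/\m$. Define
\[
\Gamma=(\eps\m^2)^{1/\gamma},\qquad h=\frac{v^q}\Gamma,\qquad\varrho=\frac{2qE}{\eps v^q}>0 .
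\]
On functions of $x$, a prime denotes ${\rm d}/{\rm d}x$. We have $h'=\frac{q\m}\Gamma\frac{v_t}v$ and $-(v_t/v)_t=2E/v^2+\frac\eps qv^\eps$. Together with \eqref{decay} and $\nu>\alpha$, this gives
\begin{equation}\label{heq}
-h''=(1+\varrho)h^{-2/q},\qquad h(0)=h(1)=0 .
\end{equation}
Since $h^\gamma=s^{2(n-1)}\U^{q+2}/(\eps\m^2)$, radial functions satisfy
\begin{equation}\label{Erad}
\E(f)=\eps\int_0^1h^\gamma f'^2\,{\rm d}x,\qquad\|f\|_k=\|f\|_{L^k(0,1)} .
\end{equation}

\subsection{Comparison with the model}
Apply the same change of variables to the soliton $v_0$ of $v_{tt}-v+v^p=0$ on $\R$, a multiple of $\cosh(\eps t/2)^{-2/\eps}$. Here $E\equiv0$, and we obtain a positive function $j$, symmetric about $\frac12$, with
\[
-j''=j^{-2/q},\qquad j(0)=j(1)=0 .
\]
By Sz.-Nagy \cite{Na}, the translates of $v_0$ minimize $\int_\R(v_t^2+v^2)/\|v\|^2_{L^q(\R)}$. Writing $v=v_0f$ and $W=j^\gamma$, this says that
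\begin{equation}\label{nagy}
\|f\|_{L^q(0,1)}^2\le\|f\|_{L^2(0,1)}^2+\eps\int_0^1Wf'^2\,{\rm d}x,
\end{equation}
with equality for $f=(1-\varsigma j')^{-2/\eps}$ whenever $|\varsigma|\,j'(0)<1$. No boundary condition on $f$ is needed, since $1/W$ is not integrable at either end.

For $L\ge1$, the function $j_L(x)=L^{2/\gamma}j(x/L)$ solves the same equation on $(0,L)$. We use two comparison principles for a positive supersolution $h$ and a positive solution $k$ of $-k''=k^{-2/q}$. Both follow from the convexity of $k-h$ on $\{k>h\}$.
\begin{itemize}
\item[(C1)] If $h\ge k$ at the ends of an interval, then $h\ge k$ inside.
\item[(C2)] If $k(x_0)\ge h(x_0)$ and $k'(x_0)>h'(x_0)$, then $k\ge h$ to the right of $x_0$.
\end{itemize}
Since $\sqrt{x(1-x)}$ is a supersolution, $j\le\frac12$ and so $-j''\ge1$. Therefore
\begin{equation}\label{jb}
\tfrac12x(1-x)\le j\le\tfrac12,\qquad j'\ge\tfrac12-x\ \text{ on }(0,\tfrac12],\qquad j'^2=\tfrac{2q}\eps\big(j(\tfrac12)^{\eps/q}-j^{\eps/q}\big).
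\end{equation}
Integrating the last identity gives $j(\frac12)^{-\gamma/2}=\sqrt{2\eps/q}\int_0^1(1-t^{\eps/q})^{-1/2}{\rm d}t$. By (C1), $d:=h-j\ge0$. Hence \eqref{excess} means that
\begin{equation}\label{vt}
\vt=\min\big\{1,\ (h/j)(\tfrac12)^{\gamma/2}-1\big\}\asymp\min\{1,d(\tfrac12)\}.
\end{equation}

\begin{lemma}\label{bulk}
Let $h>0$ solve \eqref{heq} with any $\varrho\ge0$, and suppose $d(\frac12)\le1$. Then
\[
\sup_{[1/8,7/8]}(d+|d'|)+\int_{1/8}^{7/8}\varrho\,{\rm d}x\le Cd(\tfrac12).
\]
In particular $\vt>0$.
\end{lemma}
\begin{proof}
On $I=[\frac1{32},\frac{31}{32}]$ we have $d''+\varrho h^{-2/q}=j^{-2/q}-h^{-2/q}\in[0,C_0d]$. Given $x_0\in[\frac1{16},\frac{15}{16}]$, compare $d$ with the solution of $k''=C_0k$ that equals $d$ at $x_0$ and vanishes at the end of $I$ lying beyond $\frac12$. This gives $d(\frac12)\ge c\,d(x_0)$. Testing the equation with a cut-off now bounds the integrals of $\varrho h^{-2/q}$ and $|d''|$ over $[\frac18,\frac78]$ by $Cd(\frac12)$, and the bound on $d'$ follows. The last assertion follows from Lemma \ref{Epos}.
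\end{proof}

\begin{proposition}\label{radial}
Every radial $f\in\mathcal F$ satisfies $\D(f)\ge c\,\eps\vt\,\|f-\bar f\|^2$.
\end{proposition}
\begin{proof}
For $x\le\frac12$ we have $j-xj'=\int_0^xtj(t)^{-2/q}{\rm d}t\ge\frac12x^2j^{-2/q}$. Thus
\[
2W-xW'=j^{2/q}\big(\tfrac\eps qj+\gamma(j-xj')\big)\ge\tfrac\eps qW+\tfrac12x^2 .
\]
As $j_L^\gamma=L^2W(x/L)$, it follows that $L\partial_Lj_L^\gamma\ge\frac\eps qj_L^\gamma+\frac12x^2$. So
\begin{equation}\label{jL}
j_L^\gamma-W\ge\big(\tfrac\eps qW+\tfrac12x^2\big)\log L\qquad\text{on }(0,\tfrac12].
\end{equation}
Take $L=1+\vt$. By \eqref{vt}, $j_L(\frac12)\le L^{2/\gamma}j(\frac12)\le h(\frac12)$, so $h\ge j_L$ on $(0,\frac12)$ by (C1). The same argument applies to $h(1-x)$. We conclude that
\[
h^\gamma-W\ge c\vt\big(\eps h^\gamma+\min\{x,1-x\}^2\big)\qquad\text{on }(0,1).
\]
By \eqref{Erad} and \eqref{nagy}, $\D(f)\ge\eps\int(h^\gamma-W)f'^2$. It remains to use Hardy's inequality $\int_0^{1/2}(f-f(\frac12))^2\le4\int_0^{1/2}x^2f'^2$ and its mirror image.
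\end{proof}

By Lemma \ref{path} and density, $\D\ge0$ on all of $\mathcal F$. So $\U$ is an extremal and
\begin{equation}\label{sob}
\|f\|_q\le\|f\|,\qquad\delta(\U f)^2=\|\U\|_\lambda^2\,\D(f),\qquad\E(f)\ge\eps\Var f .
\end{equation}
The last inequality comes from $\D(1+tf)=t^2(\E(f)-\eps\Var f)+o(t^2)$.

\subsection{The non-radial spectral gap}
Let $K=\frac2{n-2}$ if $n\ge3$, and $K=\max\{16,\frac\eps2\}$ if $n=2$.

\begin{lemma}\label{convex}
We have $y'\ge y\coth r-Ky^2$.
\end{lemma}
\begin{proof}
Put $g=y\coth r$ and $\Theta=g-y'-Ky^2$. By \eqref{ric}, $g'=y(1-Kg)-\Theta\coth r$ and
\[
(s^n\U^2\Theta)'=s^n\U^2y\,\mathcal B,\qquad\mathcal B=n-2K\lambda-(2K-\eps)P-\big(2-(n-2)K\big)g .
\]
At infinity $\Theta\to\nu-K\nu^2<0$. So a component of $\{\Theta>0\}$ would be a bounded interval, with $s^n\U^2\Theta$ vanishing at both ends. This is impossible if $\mathcal B$ is non-decreasing on that interval. For $n\ge3$ it is, since $2K\ge\eps$ and the last term of $\mathcal B$ vanishes.

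For $n=2$ it suffices to prove $g\ge\frac1{16}$, because then $g'<0$ wherever $\Theta>0$. Suppose first that $\lambda+P(r)\ge\frac18$. Then $(sy)'=s(y^2+\lambda+P)\ge s/8$ on $(0,r)$, so $g(r)\ge\frac X{8(X+1)}\ge\frac1{16}$. Otherwise $y'<y^2-y+\frac18$ on $[r,\infty)$, so $y$ cannot cross $\frac14$ upwards there. Since $y\to\nu\ge\frac12$, we get $g(r)\ge y(r)\ge\frac14$.
\end{proof}

Let $\Pi$ be the orthogonal projection in $L^2(\mu)$ onto the span of the radial functions and of $y\theta_1,\dots,y\theta_n$.

\begin{proposition}\label{gap}
With $c_1=\frac1{68}$, every $b\in\mathcal F$ satisfies $\E(b)\ge(1+c_1)\eps\|b-\Pi b\|_2^2$.
\end{proposition}
\begin{proof}
On spherical harmonics of degree $\ell$, the form $\E$ reduces to a form $\E_\ell$ on radial coefficients. It is associated, in $L^2(\U^2s^{n-1}{\rm d}r/\m)$, with
\[
\mathcal L_\ell=-\partial_r^2-\big((n-1)\coth r-2y\big)\partial_r+\ell(\ell+n-2)s^{-2}.
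\]
For $\ell\ge1$, compactly supported functions on $(0,\infty)$ are dense in its domain. As a function of $X$, the ground state solves $(X^2-1)\U_{XX}+nX\U_X+\lambda\U+\U^p=0$. Differentiating this once and twice gives
\[
\mathcal L_1y=\eps Py,\qquad\mathcal L_2\psi=\eps P\psi+p\eps Py^2,\qquad\text{where }\psi=s^2\U_{XX}/\U=y^2-y'+y\coth r .
\]
The quotient $\psi/y$ tends to $0$ at the origin and to $\nu+1$ at infinity. Since $(\mathcal L_2-\eps P)y=(n+1)s^{-2}y$, it cannot have a non-positive interior minimum. With Lemma \ref{convex} we get $0<\psi\le(1+K)y^2$. As $\frac p{1+K}\ge\frac1{17}$, we have $\mathcal L_2\psi\ge\frac{18}{17}\eps P\psi$. Substituting $b=\psi\tilde b$ yields
\[
\E_\ell(b)\ge\E_2(b)\ge\tfrac{18}{17}\eps\|b\|_2^2\qquad(\ell\ge2).
\]
Next, $\E_1=\frac{n+1}{2n}\E_0+\frac{n-1}{2n}\E_2$. By \eqref{sob}, $\E_1(b)\ge(1+c_1)\eps\|b\|_2^2$ whenever $\bar b=0$. The form $\E_1-\eps\|\cdot\|_2^2$ is unchanged when a multiple of $y$ is added, and $y$ belongs to its domain by \eqref{decay}. Choosing $t$ so that $b-ty$ has mean zero, we get $\E_1(b)\ge\eps\|b\|_2^2+c_1\eps\|b-ty\|_2^2$. Summing over the harmonics proves the claim.
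\end{proof}

\section{Stability: the lower bound in Theorem \ref{main}}\label{s4}

\subsection{Behaviour near the extremals}
\begin{lemma}\label{hess}
There is $c>0$ such that, if $\|g-1\|_q\le c$, $b\in\mathcal F$ and $\Pi b=0$, then
\[
p\,\|g\|_q^{-\eps}\int|g|^\eps b^2\,{\rm d}\mu\le(1-c\eps)\|b\|^2 .
\]
\end{lemma}
\begin{proof}
Normalize $\|g\|_q=\|b\|=1$. Let $N\ge1$ be chosen below, and suppose $\varsigma:=\|g-1\|_q\le1/N$. Put
\[
b_1=\max\{-N,\min\{b,N\}\},\qquad b_2=b-b_1,\qquad w=b_1^2+2b_1b_2 .
\]
Then $b^2=w+b_2^2$, $\ 0\le w\le2N|b|$ and $1=\E(b_1)+\int w+\|b_2\|^2$. By \eqref{sob}, the set $\Omega=\{|b|>N\}$ has $\|1_\Omega\|_q\le1/N$, so $\|g1_\Omega\|_q\le2/N$. We use H\"older's inequality, \eqref{sob} and $(|g|^\eps-1)_+\le\eps|g-1||g|^\eps$ to obtain
\[
\|b_2\|_2^2\le N^{-\eps}\|b_2\|^2,\qquad\int|g|^\eps b_2^2\le(2/N)^\eps\|b_2\|^2,\qquad\int|g|^\eps w\le\int w+2N\eps\varsigma .
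\]
Since $p\le e^\eps$, it follows that
\[
1-p\int|g|^\eps b^2\ge\E(b_1)-\eps\int w+\big(1-(2e/N)^\eps\big)\|b_2\|^2-2pN\eps\varsigma .
\]
As $\Pi b_1=-\Pi b_2$, Proposition \ref{gap} gives $\E(b_1)\ge(1+c_1)\eps(\|b_1\|_2^2-\|b_2\|_2^2)$. Also $\int w\le(1+\frac{c_1}2)\|b_1\|_2^2+\frac2{c_1}\|b_2\|_2^2$. Hence there are absolute $c_2,C_1>0$ with
\[
\E(b_1)-\eps\int w\ge c_2\Big(\E(b_1)+\eps\int w\Big)-C_1\eps\|b_2\|_2^2 .
\]
Choose $N=2e^{2+C_1}$, so that $(2e/N)^\eps+C_1\eps N^{-\eps}\le e^{-\eps}$. Then $1-p\int|g|^\eps b^2\ge c\eps-2pN\eps\varsigma$, which proves the lemma for small $\varsigma$.
\end{proof}

\begin{proposition}\label{local}
There is $\varsigma_0\in(0,\frac12)$, with the same dependence as $c$, such that $\dist(u,\Z)^2\le\varsigma_0\|u\|_\lambda^2$ implies $\delta(u)^2\ge c\,\eps\vt\dist(u,\Z)^2$.
\end{proposition}
\begin{proof}
After an isometry and a multiplication, the point of $\Z$ nearest to $u$ is $\U$. Thus $u=\U f$, where $\bar f=1$, $f$ is orthogonal to every $y\theta_i$, and $\|f-1\|^2\le2\varsigma_0$. Write $f=f_0+b$, with $f_0$ the spherical mean of $f$. Then $\Pi b=0$, and $\|f_0+tb-1\|_q\le\|f-1\|$ for $0\le t\le1$.

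The function $t\mapsto\|f_0+tb\|_q^2$ has zero derivative at $t=0$, because $f_0$ is radial. Its second derivative is at most $2p\|g\|_q^{-\eps}\int|g|^\eps b^2$, where $g=f_0+tb$. By Lemma \ref{hess}, $\|f\|_q^2\le\|f_0\|_q^2+(1-c\eps)\|b\|^2$. Proposition \ref{radial} now gives
\[
\D(f)\ge\D(f_0)+c\eps\|b\|^2\ge c\eps\vt\big(\|f_0-1\|^2+\|b\|^2\big)=c\eps\vt\|f-1\|^2 .\qedhere
\]
\end{proof}

\subsection{The global estimate}
By density we may assume that $u$ is Lipschitz with compact support. First let $u\ge0$ and $\|u\|_\lambda=1$. In view of Proposition \ref{local}, we may assume $1-M(u)^2>\varsigma_0$, and it is enough to show $\delta(u)^2\ge c\eps\vt$. By Proposition \ref{radial},
\[
\delta(u)^2=\delta(u^*)^2+1-\|u^*\|_\lambda^2\ge c\eps\vt\big(1-M(u^*)^2\big).
\]
This suffices if $1-M(u^*)^2\ge\varsigma_0$. Otherwise Lemma \ref{path} and the continuity of $M$ provide $w$ with $\|w\|_\lambda=1$, $\delta(w)=\delta(u)$ and $1-M(w)^2=\varsigma_0$. Proposition \ref{local} applied to $w$ gives $\delta(u)^2\ge c\eps\vt\varsigma_0$.

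Now let $u=u_+-u_-$, with $\|u_-\|_{L^q}\le\|u_+\|_{L^q}$. By concavity, $\|u\|_{L^q}^2\le\|u_+\|_{L^q}^2+\frac2q\|u_-\|_{L^q}^2$. Therefore
\[
\delta(u)^2\ge\delta(u_+)^2+\tfrac\eps q\|u_-\|_\lambda^2\ge c\eps\vt\big(\dist(u_+,\Z)+\|u_-\|_\lambda\big)^2\ge c\eps\vt\dist(u,\Z)^2 .
\]
This proves the lower bound. \qed

\section{Optimality: the upper bound in Theorem \ref{main}}\label{s5}

Test with $u=\U+\U_z$ and let $z\to\infty$. After division by $\|\U\|_\lambda^2$, we have $\delta(u)^2\to2-2^{2/q}$ and $\dist(u,\Z)^2\to1$. Thus
\begin{equation}\label{two}
\cbe\le2-2^{2/q}\le\eps\log2,
\end{equation}
and only small values of $\vt$ remain to be considered.

\subsection{Ground states with small excess}
Put
\[
\tau=\log s,\quad T=\Gamma^{\eps/q},\quad\hat G=\frac GT,\quad\omega=-\frac{Bs^{\beta-2}}T,\quad Y=\varrho h=\frac{2qE}{\eps\Gamma},\quad\chi=h\tau'=\frac{s^{\beta/2}\coth r}{\sqrt{\eps T}} .
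\]
The following identities restate the definitions and the relation $E_r=\frac12G_rv^2$:
\begin{gather}
-\hat G=\tfrac\eps{q^2}h'^2+h^{\eps/q}\big(\tfrac2q-\tfrac\eps q\varrho\big),\qquad\hat G_\tau=\beta\hat G+2\omega,\qquad Y'=\tfrac q\eps h^{-\eps/q}\chi\,\hat G_\tau,\label{i1}\\
\frac{h'}\chi=(\log h)_\tau=q(\alpha-y\tanh r),\qquad\chi^2=-\frac{\omega X^2}{\eps B},\qquad|(1/\chi)'|\le\frac1h,\label{i2}\\
\hat G_\tau(x)=\Big(\frac s{\tilde s}\Big)^\beta\hat G_\tau(\tilde x)+(2-\beta)\,\omega(x)\Big(1-\frac{s^2}{\tilde s^2}\Big),\label{i3}\\
J(x):=\int_x^1\frac{{\rm d}x}h=\frac{s^{\beta/2}\coth r}\chi\int_r^\infty(\sinh\rho)^{-\beta/2}{\rm d}\rho .\label{i4}
\end{gather}
Here $\tilde s$ corresponds to $\tilde x$. The last inequality in \eqref{i2} comes from $(\log\chi)_\tau=\frac\beta2-1+\tanh^2r\in[-1,1]$.

\begin{lemma}\label{small}
There is $\vt_0>0$, with the same dependence as $c$, such that $\vt\le\vt_0$ implies the following. We have $n\ge3$, $\kappa\le C\vt$, $\beta\ge\frac74$ and $\eps\asymp1/n$. There are $x_1\in[\frac18,\frac3{16}]$ and $x_2\in[\frac14,\frac5{16}]$ such that, with $r_1=r(x_1)$ and $\chi_1=\chi(x_1)$,
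\begin{itemize}
\item[(a)] $Y+|Y'|\le C\vt$ and $\omega\asymp1$ at $x_1$ and $x_2$, and $h'(x_1)\ge\frac18$;
\item[(b)] $\chi_1\asymp n^{-1/2}\cosh r_1$, $\ \chi_1\le C$, and $\chi\ge c\chi_1$ on $[x_1,x_2]$;
\item[(c)] $\kappa n\chi_1^2\le C\vt$.
\end{itemize}
In particular, $\vt\ge c\kappa$ always, and $\vt\ge c$ if $n=2$.
\end{lemma}
\begin{proof}
By Lemma \ref{bulk} and \eqref{jb}, on $[\frac18,\frac5{16}]$ we have $h\asymp1$, $\frac18\le h'\le C$ and $\int Y\le C\vt$. In the middle third of each of the two intervals of the statement, pick $\hat x$ with $Y(\hat x)\le C\vt$. Let $x_i$ minimize $Y+C'\vt(x-\hat x)^2$ on that interval. For $C'$ large the minimum is interior, so $Y+|Y'|\le C\vt$ at $x_i$.

At these two points, \eqref{i2} gives $\chi\ge h'/(\alpha q)\ge c/n$. Since $\beta\asymp n\eps$, \eqref{i1} gives
\begin{equation}\label{Gt}
-\hat G\asymp1,\qquad|\hat G_\tau|\le C\eps\vt/\chi\le C\beta\vt .
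\end{equation}
Hence $\omega\asymp\beta$ there, if $\vt_0$ is small. This forces $B<0$, so $n\ge3$. As $|B|\le n^2$, \eqref{i2} improves the bound on $\chi$ to $\chi(x_i)^2\ge c/n$.

Let $\chi_0=\min\{1,\chi(x_1),\chi(x_2)\}$. Since $|(1/\chi)'|\le C$ on $[x_1,x_2]$, we have $\chi\ge c\chi_0$ there, and so $\tau(x_2)-\tau(x_1)\ge c\chi_0$. Apply \eqref{i3} with $x=x_1$, $\tilde x=x_2$ and use \eqref{Gt}. We obtain $\kappa n\eps\chi_0\le C\eps\vt/\chi_0$, that is,
\[
\kappa n\chi_0^2\le C\vt .
\]
Thus $\kappa\le C\vt$. For small $\vt_0$ it follows that $\beta\ge\frac74$, $\eps\asymp1/n$, $|B|\asymp n^2$, and then $\chi(x_i)\asymp n^{-1/2}\cosh r(x_i)$.

If $r(x_i)\le1$, this shows $\chi(x_i)\le C$. If $r(x_i)\ge1$, then \eqref{i4} gives $1/\chi(x_i)\asymp J(x_i)\ge c$. In both cases $\chi(x_i)\le C$. Together with $|(1/\chi)'|\le C$ this yields $\chi_0\asymp\chi_1$, and (b) and (c) follow.
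\end{proof}

\begin{lemma}\label{tail}
If $\vt_0$ is small enough and $\vt\le\vt_0$, then $d(x)\le C\vt\,x^{9/10}$ on $(0,\frac12]$.
\end{lemma}
\begin{proof}
By Lemma \ref{convex}, $y'\ge y\coth r\,(1-y\tanh r/\alpha_0)$. So $y\tanh r$ is strictly increasing wherever it is at most $\alpha_0$. At $x_1$ we have $\alpha-y\tanh r=h'/(q\chi_1)\ge c/\chi_1\ge c$, whereas $\alpha-\alpha_0=\frac{2-\beta}4\le C\vt$. Hence $y\tanh r<\alpha_0$ at $x_1$, and $y\tanh r$ is increasing on $(0,r_1)$. By \eqref{i2},
\begin{equation}\label{hchi}
h'/\chi=(\log h)_\tau\ge c/\chi_1\qquad\text{on }(0,x_1].
\end{equation}
For $x\le x_1$, put $\Delta=\tau(x_1)-\tau(x)$ and $\Lambda=\log(h(x_1)/h(x))$. Then $\Delta\le C\chi_1\Lambda$ and $(2-\beta)\Delta\le\Lambda/20$. From \eqref{i3} with $\tilde x=x_1$, \eqref{Gt} and Lemma \ref{small}(c),
\[
\hat G_\tau(x)\le\frac{C\eps\vt}{\chi_1}+C\kappa\Delta e^{(2-\beta)\Delta}\le\frac{C\eps\vt}{\chi_1}(1+\Lambda)e^{\Lambda/20}\le\frac{C\eps\vt}{\chi_1}h^{-1/10}.
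\]
With \eqref{i1} and \eqref{hchi} this gives ${\rm d}Y/{\rm d}h\le C\vt h^{2/q-11/10}$. Since $Y(0)=0$ and $2/q\ge\frac13$, we get $Y\le C\vt h^{2/q-1/10}$. Therefore
\[
-d''\le Yh^{-\gamma}\le C\vt x^{-11/10}\qquad\text{on }(0,x_1).
\]
Compare $d$ with a multiple of $\vt x^{9/10}$, using $d(0)=0$ and Lemma \ref{bulk} on $[x_1,\frac12]$.
\end{proof}

\subsection{The test function}
Let $\vt\le\vt_0$, so that $q\le6$. By \eqref{jb}, $\eps|j'|\le7$ on $(0,1)$ and $j'^2\le2\log(2/x)$ on $(0,\frac12]$. The function $\phi=(1-\eps j'/20)^{-2/\eps}$ is therefore a decreasing equality case of \eqref{nagy}, and
\[
\phi\le e^{j'_+/5}\le Cx^{-1/10},\qquad W\phi'^2\le C\phi^2,\qquad\phi\geq1\ \text{ and }\ |\phi'|\ge c\ \text{ on }(0,\tfrac12].
\]
Let $L=1+C_2\vt\le2$. By \eqref{jL}, \eqref{jb} and Lemma \ref{bulk}, for $C_2$ large we have $j_L(\frac12)\ge h(\frac12)$ and $j_L'(\frac12)\ge\frac{L-1}4>h'(\frac12)$. So $h\le j_L$ on $[\frac12,1)$ by (C2). On $(0,\frac12]$ we have $W\le j_L^\gamma$ and, by Lemma \ref{tail}, $h^\gamma-W\le C\vt x^{-1/5}W$.

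Take $f(x)=\phi(x/L)$ on $(0,1)$. Then $Wf'^2\le(W\phi'^2)(x/L)\le Cx^{-1/5}$ on $(0,\frac12]$, and so
\begin{equation}\label{Ef}
\E(f)\le\eps\int_0^Lj_L^\gamma f'^2+C\eps\vt=L\eps\int_0^1W\phi'^2+C\eps\vt\le\eps\int_0^1W\phi'^2+C\eps\vt .
\end{equation}
For a probability measure $\pi$ on $(0,1)$, let $\mathcal N(\pi)=\|\phi\|_{L^q(\pi)}^2-\|\phi\|_{L^2(\pi)}^2$. Let $\pi_0$ and $\pi_1$ be the uniform distributions on $(0,1)$ and $(0,1/L)$. Then $\mathcal N(\pi_0)=\eps\int W\phi'^2$ and $\mathcal N(\pi_1)=\|f\|_q^2-\|f\|_2^2$. Along the segment $\pi_t$ from $\pi_0$ to $\pi_1$, the derivative of $\mathcal N$ is
\[
\int\big(\tfrac2qZ^{-\eps}\phi^q-\phi^2\big)\,{\rm d}(\pi_1-\pi_0),\qquad Z=\|\phi\|_{L^q(\pi_t)}\asymp1 .
\]
The integrand is at most $C\eps(1+\phi^{q+1})$ in absolute value. Also $\int_0^1\phi^{q+1}\le C$, and $\phi\le1$ on $(1/L,1)$. Hence $|\mathcal N(\pi_1)-\mathcal N(\pi_0)|\le C\eps(L-1)$, and \eqref{Ef} gives $\D(f)\le C\eps\vt$.

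Finally, $\U f$ is positive and decreasing, and $\Var f\ge c$. By \eqref{distrad}, $\cbe\le C\eps\vt$. This completes the proof of Theorem \ref{main}. \qed

\section{The size of the excess: proof of Theorem \ref{explicit}}\label{s6}

Part (iv) and the lower bound in (ii) follow from Theorem \ref{main} and Lemma \ref{small}. Let $n\ge3$. We need a second Pohozaev function. Set $\xi=sy-\alpha_0X$ and
\[
F=s^{n-1}\U^2\xi'-\tfrac\eps qs^n\U^q=s^n\U^2\big(y^2-(n-2)y\coth r+\lambda+\tfrac2qP-\alpha_0\big).
\]
By \eqref{ric},
\begin{equation}\label{F}
F'=2s^{n-1}X\,\U^2(a+\kappa P),\qquad F(0)=0 .
\end{equation}
If $a<0$, then $2\nu>n$, so $F(\infty)=0$, and $a+\kappa P$ is non-increasing. Hence $F\ge0$ for either sign of $a$.

\subsection{Proof of (i)}
In this subsection constants may depend on $n$. Put $Q=2^\star$ and $\eta=Q-q\asymp\kappa$. We must show $\vt\asymp\eta+\sigma$. Since $c\kappa\le\vt\le1$, we may assume that $\eta$ is small.

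\medskip\noindent{\bf Step 1: pointwise bounds.} Let $V=\U/\U(0)$. Lemma \ref{convex} says that $(s/y)'\le Ks$. Also $-(s^{n-1}V')'\le ny_0s^{n-1}$, so $-V'\le y_0s$. Integrating, we find
\[
1-y_0(X-1)\le V\le\big(1+Ky_0(X-1)\big)^{-1/K}.
\]
Since $y_0\ge\lambda_1/n$, the substitution $y_0(X-1)$ gives $\int V^ks^{n-1}{\rm d}r\asymp y_0^{-n/2}$ for $Q-\frac1{n-2}\le k\le Q$. Define
\[
\m_*=\int_0^\infty\U^Qs^{n-1}{\rm d}r,\qquad x_*=\frac1{\m_*}\int_0^r\U^Qs^{n-1}{\rm d}r,\qquad\mathfrak b=\U(0)^{-\eta}.
\]
Then $\int_0^1V^{-1/(n-2)}{\rm d}x_*\le C$. By the inequalities of Jensen and Chebyshev,
\begin{equation}\label{close}
1\le\frac{\m}{\mathfrak b\m_*}=\int_0^1V^{-\eta}{\rm d}x_*\le1+C\eta,\qquad|x-x_*|\le C\eta,\qquad V\ge c\ \text{ for }x_*\le\tfrac78 .
\end{equation}

\noindent{\bf Step 2: the critical profile.} Let $\gamma_*$ and $j_*$ be $\gamma$ and $j$ for the exponent $Q$. Put
\[
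h_*=s^n\U^Q/\Gamma_*,\qquad\Gamma_*^{\gamma_*}=\tfrac{Q\eps}q\mathfrak b\m_*^2,\qquad d_*=h_*-j_*,
\]
regarded as functions of $x_*$. Then $h_*'=-Q\xi\m_*/\Gamma_*$. So $h_*$ solves \eqref{heq} with exponent $Q$ and
\[
1+\varrho_*=V^{-\eta}\Big(1+\frac{qF}{\eps s^n\U^q}\Big)\ge1 .
\]
Let $\Sigma=\frac{Q\eps}{q(Q-2)}\,\mathfrak b\,(|\mathbb S^{n-1}|\m_*)^{2/n}$; the first factor lies in $[1-C\eta,1]$. As $h_*'(0)=n\m_*/\Gamma_*$, the product $h_*'(0)^{\gamma_*}\Sigma$ depends only on $n$. The same computation for the Aubin--Talenti bubble on $\R^n$ has $h_*=j_*$ and $\Sigma=S(\R^n)$. Therefore
\[
\big(h_*'(0)/j_*'(0)\big)^{\gamma_*}=S(\R^n)/\Sigma .
\]
For radial $f$, we use $\U^q\ge\mathfrak b\,\U^Q$, $h_*\ge j_*$ and \eqref{nagy} with exponent $Q$ to get
\[
\|\U f\|_\lambda^2\ge|\mathbb S^{n-1}|\mathfrak b\m_*\int_0^1\Big(\tfrac{Q\eps}qj_*^{\gamma_*}f'^2+f^2\Big){\rm d}x_*\ge\Sigma\,\|\U f\|_{L^Q(\bn)}^2 .
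\]
By symmetrization, $S_{n,Q-1,\lambda}\ge\Sigma$. Testing with $\U$ and using \eqref{close} gives $S_{n,Q-1,\lambda}\le(1+C\eta)\Sigma$. Since $1-\sigma\ge S_{n,Q-1,\lambda_1}/S(\R^n)>0$, we conclude that
\begin{equation}\label{slope}
c\sigma\le d_*'(0)\le C(\sigma+\eta).
\end{equation}

\noindent{\bf Step 3: conclusion.} By \eqref{slope} and (C2) at $x_0=0$, we have $h_*\le(j_*)_L$ with $L=1+C(\sigma+\eta)$. Thus $h_*\le C$ and $d_*(\frac12)\le C(\sigma+\eta)$.

We claim that $\sigma\le Cd_*(\frac12)$. We may assume $\sigma>0$, so that $a>0$, and $d_*(\frac12)\le1$. By \eqref{F} and \eqref{close}, $\varrho_*\asymp\kappa+a/P(0)$ throughout $(0,\frac78]$. Since $-d_*''\le\varrho_*j_*^{-2/Q}$, Lemma \ref{bulk} gives
\[
d_*'(0)\le2d_*(\tfrac12)+\int_0^{1/2}\varrho_*j_*^{-2/Q}\le2d_*(\tfrac12)+C\int_{1/8}^{7/8}\varrho_*\le Cd_*(\tfrac12).
\]
The claim now follows from \eqref{slope}.

At any given radius, $h_*^{\gamma_*}/h^\gamma=\frac qQV^\eta\big(\frac{\m}{\mathfrak b\m_*}\big)^2$, and this equals $1+O(\eta)$ at $r=R$ by \eqref{close}. The function $h_*$ is concave and bounded, hence Lipschitz near $\frac12$, and $j(\frac12)$ is smooth in $q$. So $|d(\frac12)-d_*(\frac12)|\le C\eta$. Together with \eqref{vt} and $\vt\ge c\eta$, this proves $\vt\asymp\eta+\sigma$. \qed

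\subsection{Proof of the upper bound in (ii)}
Fix $n$ and $p$, and let $\lambda\to-\infty$. Write $\langle g\rangle_k=\m^{-1}\int g\,\U^ks^{n-1}{\rm d}r$.

If $P(r)\le|\lambda|$, then $F\ge0$ gives $y^2\ge\frac\eps q|\lambda|$. If $P(r)\ge|\lambda|$, then $(sy)'\ge\xi'\ge\frac\eps qsP$ gives $y\ge\frac\eps q|\lambda|\tanh\frac r2$. So $y\to\infty$ uniformly on $\{r\ge r_0\}$ for every $r_0>0$. Consequently $\langle s^2\rangle_k=o(\langle1\rangle_k)$ for $k=2$ and $k=q$. Integrating \eqref{F} gives $|a|\langle X\rangle_2=\kappa\langle X\rangle_q$, so $|a|\langle1\rangle_2\to\kappa$.

From \eqref{F} and an integration by parts,
\[
\mathcal L_0\xi=\eps P\xi-X(2a+q\kappa P),\qquad\langle\xi g\rangle_k=\big\langle(\tfrac nk-\alpha_0)Xg+\tfrac1ksg'\big\rangle_k .
\]
Hence
\[
\E(\xi)-\eps\Var\xi=2|a|\langle\xi X\rangle_2-q\kappa\langle\xi X\rangle_q+\eps\langle\xi\rangle_q^2\longrightarrow2\kappa(1-\kappa)=\frac{n\eps\kappa}q .
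\]
Let $g=-\log\U$. Since $X$ and $g$ are both increasing,
\[
\Cov(\xi,g)=\kappa\Cov(X,g)+\tfrac1q\langle sy\rangle_q\ge\tfrac n{q^2}\langle X\rangle_q\ge\tfrac n{q^2}.
\]
By \eqref{sob}, $\eps\Var g\le\langle y^2\rangle_2=1+\lambda\langle1\rangle_2\to\frac{n\eps}{2q}$. Cauchy--Schwarz now gives $\liminf\Var\xi\ge2n/q^3$.

Test with $f=1-t\min\{\xi,N\}$. For small $t>0$, the function $\U f$ is positive and decreasing, so \eqref{distrad} applies. Letting $t\to0$ and then $N\to\infty$ gives $\cbe\le(\E(\xi)-\eps\Var\xi)/\Var\xi$. Therefore $\limsup_{\lambda\to-\infty}\cbe\le\frac{q^2}2\eps\kappa\le18\eps\kappa$. \qed

\subsection{Proof of (iii)}
The upper bound is \eqref{two}. The number $\sigma$ is positive and increasing in $\lambda$, so (i) gives the lower bound in any finite set of dimensions $n\ge4$. It remains to prove $\vt\ge c$ for large $n$. We may assume $\vt\le\vt_0$, with $\vt_0$ as small as we like.

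By Lemma \ref{small}, $A=\lambda-\lambda_1+\beta^2/16\ge\frac1{16}$. Hence $\hat G_\tau\ge\beta As^\beta/T\ge c\eps\chi^2\tanh^2r$, and $Y$ is increasing. Put $z=\chi_1^3\tanh^2r_1$. By \eqref{i1} and Lemma \ref{small}, $Y'\ge cz$ on $[x_1,x_2]$. So
\[
z\le C\vt\le\tfrac12,\qquad Y\ge cz\ \text{ on }[x_2,1).
\]
By Lemma \ref{bulk}, $h$ is decreasing on $[\frac34,1)$. Integrating $-h''\ge Yh^{-\gamma}$ twice there gives $h(x)\ge cz(1-x)^2h(x)^{-\gamma}$. As $\gamma\ge\frac43$, we get $h\ge cz(1-x)^{6/7}$. We use this bound for $1-x\le z^7$ and the bound $h\ge j$ elsewhere, and obtain
\[
J(x_1)\le C\log(1/z).
\]
Suppose $r_1\le1$. Then $\chi_1\asymp n^{-1/2}$, and \eqref{i4} gives $J(x_1)\ge c\sqrt n\log(2/r_1)$. On the other hand, $\log(1/z)\le C\log n+C\log(2/r_1)$. This is impossible for large $n$.

So $r_1\ge1$, and \eqref{i4} gives $1/\chi_1\le CJ(x_1)\le C+C\log(1/\chi_1)$. Hence $\chi_1\ge c$, and $\vt\ge cz\ge c$. \qed

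\section{Stability of critical points: proof of Corollary \ref{EL}}\label{s7}

Here constants may depend on $n,p,\lambda$. Let $\mathcal R$ be the norm on the right-hand side of the corollary. We may assume $\mathcal R\le\epsilon_0$. Testing with $u$ gives $\|u\|_{L^q}^q=\|u\|_\lambda^2+O(\epsilon_0)$, so $\delta(u)^2=O(\epsilon_0)$. By Theorem \ref{main}, after an isometry and a change of sign, $u=\U(1+\varphi)$, where $\|\varphi\|^2=O(\epsilon_0)$ and $\varphi$ is orthogonal to every $y\theta_i$.

Linearizing Proposition \ref{radial} and using Proposition \ref{gap}, we find $\E(\varphi)-\eps\Var\varphi\ge c\|\varphi-\bar\varphi\|^2$. Testing the equation with $\U(\varphi-2\bar\varphi)$ then gives
\[
c\|\varphi\|^2\le\E(\varphi)-\eps\Var\varphi+\eps\bar\varphi^2\le C\mathcal R\|\varphi\|+C\|\varphi\|^{1+\min\{p,2\}}.
\]
For small $\epsilon_0$ the last term is absorbed, and $\|\varphi\|\le C\mathcal R$. \qed

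\end{document}
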